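# A finite proof of the minmax formula for total variation denoising on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Ghoshal proved that the extreme solutions of total variation denoising on a finite graph, under arbitrary separable convex losses, are given by minmax and maxmin formulas over nested connected sets. Their proof starts from an optimal solution and bounds it on one side with Karush–Kuhn–Tucker (KKT) multipliers and on the other with a perturbation argument. We instead define a vector by the formula and check that it is optimal. The check consists of one lemma about a function on vertex sets and one telescoping sum. It gives existence, the formula and simultaneous attainment together, without optimality conditions, dual variables, perturbations or compactness. The same argument proves their isotonic regression theorem and extends the formula to submodular penalties.

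## 1. The theorem

Let $G=(V,E)$ be a finite undirected graph with $V\neq\varnothing$. Let $\lambda\ge0$, and let $\ell_u:\mathbb R\to\mathbb R$ be convex for each $u\in V$. We minimize

$$
F(x)=\sum_{u\in V}\ell_u(x_u)+\lambda\sum_{\{u,v\}\in E}|x_u-x_v|,\qquad x\in\mathbb R^V .
$$

Write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. For $\varnothing\ne I\subseteq J\subseteq V$, put

$$
C_{I,J}=e(I,J\setminus I)-e(I,J^c),\qquad
\Phi^{\pm}_{I,J}(t)=\sum_{u\in I}\ell_u(t)\pm\lambda C_{I,J}\,t .
$$

Thus an edge leaving $I$ counts $+1$ in $C_{I,J}$ if it ends in $J$, and $-1$ otherwise.

For a convex function $h:\mathbb R\to\mathbb R$ with one-sided derivatives $h'_\pm$, let

$$
r_-(h)=\inf\{t:h'_+(t)\ge0\},\qquad r_+(h)=\sup\{t:h'_-(t)\le0\},
$$

where $\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$. These are the least and greatest minimizers of $h$, understood in $[-\infty,+\infty]$. Set $q^\pm_{I,J}=r_\pm(\Phi^\pm_{I,J})$.

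Fix a family of nonempty vertex sets, called *admissible*, that contains every nonempty set inducing a connected subgraph. The two cases treated in [1] are the connected sets alone and all nonempty sets. Define

$$
m_i^-=\max_{J\ni i}\ \min_{i\in I\subseteq J}q^-_{I,J},
\qquad
m_i^+=\min_{J\ni i}\ \max_{i\in I\subseteq J}q^+_{I,J},
\tag{1}
$$

where $I$ and $J$ range over admissible sets. Inequalities between vectors are coordinatewise.

**Theorem 1** (Chatterjee–Ghoshal [1, Theorem 1.6]). *Suppose that $F$ is coercive, that is, $F(x)\to\infty$ as $\|x\|\to\infty$.*

*(a) The vectors $m^-$ and $m^+$ are finite and minimize $F$. Every minimizer $x$ satisfies $m^-\le x\le m^+$.*

*(b) For each $i$, the values $x_i$ taken by minimizers form exactly the interval $[m_i^-,m_i^+]$.*

*(c) The set of minimizers is compact and is closed under coordinatewise minimum and maximum.*

*(d) If $F$ is strictly convex, in particular if every $\ell_u$ is, then $m^-=m^+$ is the unique minimizer.*

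For squared loss, $\ell_u(t)=\frac12(y_u-t)^2$, the function $\Phi^\pm_{I,J}$ is a parabola with vertex at $\bar y_I\mp\lambda C_{I,J}/|I|$, where $\bar y_I$ is the mean of $y$ on $I$. So Theorem 1 contains the other main result of that paper [1, Theorem 1.1]: the unique solution is

$$
\widehat\theta_i
=\max_{J\ni i}\ \min_{i\in I\subseteq J}\Bigl\{\bar y_I+\frac{\lambda C_{I,J}}{|I|}\Bigr\}
=\min_{J\ni i}\ \max_{i\in I\subseteq J}\Bigl\{\bar y_I-\frac{\lambda C_{I,J}}{|I|}\Bigr\}.
$$

## 2. Previous work and what is new

On a path, the formula is due to Chatterjee [2] for squared loss and to Ghoshal and Chatterjee [3] for quantile loss. The only proof of Theorem 1 that we know of is the one in [1]. All three papers start from a solution and its KKT multipliers. When solutions are not unique, [1] and [3] use a second argument, a small perturbation of an extreme solution, to show that the resulting bound is attained.

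Our contribution is a simpler proof of the whole of Theorem 1. It rests on the observation that each superlevel set of the vector $m^+$ can be seen directly from (1) to solve a two-valued version of the problem. Adding up the two-valued problems then shows that $m^+$ is the greatest minimizer of $F$.

The table shows what this removes. In it, $S$ is a minimizer of the two-valued objective $f$ defined in Section 3.

| Task | Proof in [1, §4.1] | Proof here |
|---|---|---|
| A solution exists | Continuity and compactness (Step 1) | No separate argument |
| No solution exceeds the formula | Subdifferential calculus, edge multipliers and a flow identity (Steps 2–3) | Compare $f(S)$ with $f(S\setminus I)$ |
| The formula is attained | Perturbation of a solution that is extreme at $i$ (Step 4) | Compare $f(S)$ with $f(S\cup I)$ |
| It is attained at all vertices at once | Join of one extreme solution per vertex (Step 7) | No separate argument |

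**Ideas taken from elsewhere.** Splitting total variation problems into two-valued cut problems, as in identity (4) below, is classical. See Hochbaum [4], Darbon and Sigelle [5], Chambolle and Darbon [6], and Bach [7]. That theory normally needs a monotonicity lemma to show that the solutions at different levels can be chosen nested. We need no such lemma, because the sets we prove optimal are level sets of a single vector given in advance.

The choices of $I$ and $J$ in Lemma 2, including the use of connected components, are adapted from [1], where they are applied to level sets of a solution. The reflection argument and the use of submodularity for (c) are standard and also appear in [1]. We do not invoke any result from these papers.

## 3. Proof of Theorem 1

Write $\Phi,q,m$ for $\Phi^+,q^+,m^+$. For now the coordinates of $m$ may be infinite. We abbreviate $\{u\in V:x_u\ge t\}$ to $\{x\ge t\}$.

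A convex function $h$ is nonincreasing up to $r_+(h)$ and strictly increasing from there on, since $h'_-\le0$ to the left of that point and $h'_->0$ to its right. Hence, for real $a<b$,

$$
h(b)\le h(a)\ \Longrightarrow\ r_+(h)>a,
\qquad
h(b)>h(a)\ \Longrightarrow\ r_+(h)<b.
\tag{2}
$$

### 3.1. Two values

Let $c(S)=e(S,S^c)$. For real $a<b$, define

$$
f(S)=f_{a,b}(S)=\sum_{u\in S}\bigl(\ell_u(b)-\ell_u(a)\bigr)+\lambda(b-a)\,c(S),
\qquad S\subseteq V .
$$

Up to an additive constant, this is the value of $F$ at the vector equal to $b$ on $S$ and to $a$ elsewhere.

Let $\varnothing\ne I\subseteq J$ be any sets. Adding $I$ to $J^c$ puts the edges from $I$ to $J\setminus I$ into the cut and takes the edges from $I$ to $J^c$ out of it. So $c(J^c\cup I)-c(J^c)=C_{I,J}$, and therefore

$$
f(J^c\cup I)-f(J^c)=\Phi_{I,J}(b)-\Phi_{I,J}(a).
\tag{3}
$$

**Lemma 2.** *If no coordinate of $m$ lies in the open interval $(a,b)$, then $\{m\ge b\}$ minimizes $f_{a,b}$ and contains every other minimizer.*

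*Proof.* Let $S$ be any minimizer of $f$, and let $i\in S$. Given an admissible $J\ni i$, let $I$ be the connected component of $i$ in $J\cap S$, and put $K=I\cup S^c$. Every edge from $I$ to $J\setminus I$ ends outside $S$, hence in $K$. So $C_{I,J}\le C_{I,K}$, and (3) gives

$$
\Phi_{I,J}(b)-\Phi_{I,J}(a)\ \le\ \Phi_{I,K}(b)-\Phi_{I,K}(a)\ =\ f(S)-f(S\setminus I)\ \le\ 0 .
$$

By (2), $q_{I,J}>a$. Since $J$ was arbitrary, $m_i>a$, and so $m_i\ge b$. Thus $S\subseteq\{m\ge b\}$.

Now let $S$ be a minimizer of largest cardinality, and let $i\notin S$. Let $J$ be the connected component of $i$ in $S^c$. If $i\in I\subseteq J$, then every neighbour of $I$ in $S^c$ lies in $J$. So $C_{I,J}=C_{I,S^c}$, and (3) gives

$$
\Phi_{I,J}(b)-\Phi_{I,J}(a)\ =\ f(S\cup I)-f(S)\ >\ 0 .
$$

By (2), $q_{I,J}<b$ for every such $I$, and so $m_i<b$. Thus this minimizer $S$ equals $\{m\ge b\}$. ∎

### 3.2. Adding up the levels

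Suppose that all coordinates of $x$ belong to a grid $t_0<t_1<\dots<t_N$. Then

$$
F(x)=\sum_{u\in V}\ell_u(t_0)+\sum_{k=1}^N f_{t_{k-1},t_k}\bigl(\{x\ge t_k\}\bigr).
\tag{4}
$$

Indeed, in the sum over $k$, the terms belonging to a vertex $u$ telescope to $\ell_u(x_u)-\ell_u(t_0)$. Those belonging to an edge $\{u,v\}$ telescope to $\lambda|x_u-x_v|$.

*Proof of (a).* By coercivity, choose $R>0$ such that $F(x)>F(0)$ whenever $\|x\|_\infty\ge R$. Let $z$ be the truncation of $m$ to $[-R,R]$, that is, $z_i=\max\{-R,\min\{m_i,R\}\}$.

Given $x\in[-R,R]^V$, take the grid consisting of $\pm R$ and the coordinates of $x$ and $z$. No coordinate of $m$ lies strictly between consecutive grid points, and $\{z\ge t_k\}=\{m\ge t_k\}$ for $k\ge1$. By Lemma 2, comparing the expansions (4) of $F(z)$ and $F(x)$ term by term gives

$$
F(z)\le F(x).
$$

If equality holds, then each $\{x\ge t_k\}$ minimizes $f_{t_{k-1},t_k}$, so it is contained in $\{z\ge t_k\}$. In that case $x\le z$.

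Taking $x=0$ gives $F(z)\le F(0)$, so $\|z\|_\infty<R$. Hence no truncation took place, and $m=z$ is finite. Outside $[-R,R]^V$ we have $F>F(0)\ge F(m)$. Therefore $m=m^+$ is the greatest minimizer of $F$.

Finally, replace each $\ell_u(t)$ by $\ell_u(-t)$. This turns $F(x)$ into $F(-x)$ and $\Phi^+_{I,J}(t)$ into $\Phi^-_{I,J}(-t)$. By the definition of $r_\pm$, it turns $q^+_{I,J}$ into $-q^-_{I,J}$, and hence $m^+$ into $-m^-$. So $m^-$ is finite and is the least minimizer of $F$. ∎

### 3.3. The remaining assertions

*Proof of (b).* By convexity, the segment from $m^-$ to $m^+$ consists of minimizers, so every value in $[m_i^-,m_i^+]$ occurs. By (a), no other value does. ∎

*Proof of (c).* The set of minimizers is closed because $F$ is continuous, and it is bounded by (a). Counting edges gives

$$
c(A\cap B)+c(A\cup B)=c(A)+c(B)-2e(A\setminus B,B\setminus A).
$$

Hence $f(A\cap B)+f(A\cup B)\le f(A)+f(B)$ for each $f=f_{a,b}$. Applying (4) on a common grid gives

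$$
F(x\wedge x')+F(x\vee x')\le F(x)+F(x').
$$

If $x$ and $x'$ are minimizers, both terms on the left must therefore equal $\min F$. ∎

*Proof of (d).* A strictly convex function has at most one minimizer. If every $\ell_u$ is strictly convex, then so is $\sum_u\ell_u(x_u)$, and hence so is $F$. ∎

This completes the proof of Theorem 1.

**Remark.** The proof that $m^+$ is the greatest minimizer uses convexity only through (2). That conclusion therefore holds for arbitrary real functions $\ell_u$, even discontinuous ones, provided that $F$ is coercive and each $\Phi_{I,J}$ is nonincreasing up to some point $q_{I,J}\in[-\infty,\infty]$ and strictly increasing from there on.

## 4. Two further uses of the argument

This section is not needed for Theorem 1.

### 4.1. Isotonic regression

Consider a finite directed acyclic graph on $V$. Let $\mathcal K$ be the cone of vectors with $x_u\le x_v$ for every arc $(u,v)$. A vertex set is *upper* if no arc leaves it, and *lower* if its complement is upper. Upper sets are closed under union and intersection. A vector lies in $\mathcal K$ exactly when all its superlevel sets are upper.

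Assume that each $\ell_u$ is convex and coercive. Then $q^\pm_B=r_\pm\bigl(\sum_{u\in B}\ell_u\bigr)$ is finite for every nonempty $B$. With $L$ ranging over lower sets and $U$ over upper sets, redefine

$$
m_i^-=\max_{U\ni i}\ \min_{L\ni i}q^-_{L\cap U},
\qquad
m_i^+=\min_{L\ni i}\ \max_{U\ni i}q^+_{L\cap U}.
$$

**Theorem 3** ([1, Theorem 1.8]). *With these definitions, statements (a)–(d) hold for the minimization of $F(x)=\sum_u\ell_u(x_u)$ over $\mathcal K$. In (d), strict convexity on $\mathcal K$ suffices.*

For squared loss this is the classical minmax formula [8, Theorem 1.4.4]. In [1] it is deduced from Theorem 1 through a tilting of the losses, an exact penalty lemma based on the Kuhn–Tucker theorem, and two elimination steps. The argument of Section 3 proves it directly. In this setting our argument is close to the level-by-level method of Jordan, Mühlemann and Ziegel [9].

*Proof.* Write $m=m^+$. Define $f=f_{a,b}$ with $\lambda=0$, so that $f$ is additive, and minimize it over upper sets only. We check that Lemma 2 still holds.

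Let $S$ be a minimizer and let $i\in S$. For each lower set $L\ni i$, the set $S\setminus L$ is upper, so

$$
f(L\cap S)=f(S)-f(S\setminus L)\le0 .
$$

By (2), $q^+_{L\cap S}>a$. Hence $m_i>a$.

Next let $S$ be a minimizer of largest cardinality, let $i\notin S$, and put $L=S^c$. For each upper set $U\ni i$,

$$
f(L\cap U)=f(S\cup U)-f(S)>0 .
$$

By (2), $q^+_{L\cap U}<b$. Hence $m_i<b$, and Lemma 2 follows as before.

Given $x\in\mathcal K$, use the grid formed by the coordinates of $x$ and $m$. The lemma shows that the superlevel sets of $m$ are upper, so $m\in\mathcal K$. By (4), $F(m)\le F(x)$, with equality only if $x\le m$. Reflecting the losses and reversing the arcs gives the statement for $m^-$, which proves (a).

The cone $\mathcal K$ is closed, convex, and closed under $\wedge$ and $\vee$. So the proofs of (b)–(d) in Section 3.3 apply unchanged. ∎

### 4.2. Submodular penalties

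Let $c:2^V\to\mathbb R$ be any function with $c(\varnothing)=c(V)=0$ that is submodular, meaning $c(A\cap B)+c(A\cup B)\le c(A)+c(B)$. For convex losses $\ell_u$ and $\lambda\ge0$, put

$$
F(x)=\sum_{u\in V}\ell_u(x_u)+\lambda\int_{\mathbb R}c(\{x\ge t\})\,dt .
$$

The integral is the Lovász extension of $c$. This class of penalties includes weighted, directed and hypergraph total variation, and the penalty of nearly isotonic regression.

**Theorem 4.** *Suppose that $F$ is coercive. Let all nonempty sets be admissible, and define $m^\pm$ by (1), where $q^\pm_{I,J}=r_\pm(\Phi^\pm_{I,J})$ and*

$$
\begin{aligned}
\Phi^+_{I,J}(t)&=\sum_{u\in I}\ell_u(t)+\lambda\bigl(c(J^c\cup I)-c(J^c)\bigr)t,\\
\Phi^-_{I,J}(t)&=\sum_{u\in I}\ell_u(t)+\lambda\bigl(c(J)-c(J\setminus I)\bigr)t .
\end{aligned}
$$

*Then $m^-$ and $m^+$ are finite and are the least and greatest minimizers of $F$.*

*Proof.* Set $C_{I,J}=c(J^c\cup I)-c(J^c)$, and define $f_{a,b}$ using the new $c$. Identities (3) and (4) hold by these definitions.

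In the first half of Lemma 2, take $I=J\cap S$. The required inequality $C_{I,J}\le C_{I,K}$ becomes

$$
c(J^c\cup S)-c(J^c)\le c(S)-c(J^c\cap S),
$$

which is submodularity. In the second half, take $J=S^c$. Section 3.2 then shows that $m^+$ is the greatest minimizer.

The function $F(-x)$ has the same form as $F$, with losses $\ell_u(-t)$ and submodular function $S\mapsto c(S^c)$. This substitution turns $\Phi^+_{I,J}(t)$ into $\Phi^-_{I,J}(-t)$, which gives the statement for $m^-$. ∎
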